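# Suppression of itinerant ferromagnetism in SU(N) Fermi gases at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the energy of a repulsive SU(N) Fermi gas as a function of the occupation of its spin channels. They hold at any density, for bounded short-range potentials of any strength, and use no expansion in the gas parameter. With $\nu$ spin states and polarization $P$, the energy per particle exceeds that of the corresponding Bose gas by an amount between two constant multiples of $P^{5/3}+\nu^{-2/3}$. Hence the ground-state polarization is at most of order $\nu^{-2/5}$, whatever the pattern of symmetry breaking. Second-order perturbation theory predicts full polarization above a density that tends to $na_0^3\simeq0.38$ at large $\nu$. We prove that the density needed to reach any fixed polarization instead diverges with $\nu$.

## I. Introduction

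A Fermi gas with short-range repulsion can lower its interaction energy by polarizing, at the price of a larger Fermi surface. Stoner argued that this competition leads to ferromagnetism once the repulsion is strong enough [1]. For spin 1/2, quantum Monte Carlo calculations [2] and cold-atom experiments [3] place the instability near $x=k_Fa_0\simeq1$. Here $k_F$ is the Fermi momentum and $a_0$ the $s$-wave scattering length.

Alkaline-earth atoms extend the problem to $\nu>2$ spin states with SU($\nu$) symmetry [4]. Pera, Casulleras and Boronat [5] obtained the energy to second order in $x$ for arbitrary occupations, generalizing a formula of Kanno [6]. For $\nu>2$ they found a jump from zero to full polarization, at a critical $x$ that decreases with $\nu$. They concluded that a large spin favors ferromagnetism. The expansion has since been extended to third order [7–9], finite temperature [10] and unequal masses [11]. At third order the critical $x$ for hard and soft spheres is lower still [7], although the type of transition, and even its existence, depends on further scattering parameters [8].

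These predictions lie outside the range where the expansion is controlled. The rigorous low-density expansions [12,13] are for fixed $\nu$ and $x\to0$. Yip, Huang and Kao [14] noted that the series should be trusted only for $x\lesssim1/\nu$. They also found that fluctuations suppress the spin susceptibility at large $\nu$, and asked whether the first-order instability survives the higher orders.

A different picture comes from bosonization. In one dimension, the exact solution shows that the gas acquires the energy of spinless bosons as $\nu\to\infty$ [15]. There is experimental evidence of similar behavior in three dimensions [16]. Convergence of the energy does not decide the magnetic question, however. One must also show that polarized states remain above the Bose energy by an extensive amount. Positivity arguments show that they cannot lie below it, and give strict inequalities on finite lattices [17], but they do not supply such an estimate.

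In this work we prove that estimate at every density, with the optimal dependence on polarization and spin degeneracy. This lower bound is our main result. Together with a variational upper bound, it shows that at any given density the transition to full polarization is absent once $\nu$ is large enough.

## II. Methodology

We consider $N$ fermions with $\nu\ge2$ spin states in a periodic box of volume $\Omega=L^3$, at density $n=N/\Omega$. With $\hbar^2/2m=1$, the Hamiltonian is

$$
H=-\sum_i\nabla_i^2+V,\qquad V=\sum_{i<j}v(\mathbf r_i-\mathbf r_j). \tag{1}
$$

The potential is central, spin independent, bounded and nonnegative. It has a finite range, which we take as the unit of length, and it exceeds some $v_0>0$ near the origin. Soft spheres of any height are an example. For convenience in subdividing the box, $L$ is a power of two.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $v$ and on an arbitrary interval $0<n_1\le n\le n_2<\infty$. They never depend on $\nu$, $L$ or the state.

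Our reference energy $E_B$ is the lowest eigenvalue of $H$ with no symmetry imposed. Its eigenfunction is unique and positive, hence symmetric and translation invariant. Thus $E_B$ is the exact ground-state energy of spinless bosons with the same interaction.

Take any fermionic state and any $J$ spin channels, and let $fN$ be the mean number of particles in these channels. Our main result is

$$
\frac{\langle H\rangle-E_B}{N}\ \ge\ c\,\frac{f^{5/3}}{J^{2/3}}\qquad\text{whenever } fN\ge CJ. \tag{2}
$$

The side condition holds automatically in the thermodynamic limit. For an ideal gas, Eq. (2) is the kinetic cost of filling $J$ Fermi spheres. With interactions it does not follow by bounding the kinetic and potential energies separately, because $E_B$ already contains an extensive kinetic energy.

As in Ref. [5], we define $P\in[0,1]$ through the largest occupation,

$$
N_+=\frac N\nu\,[1+P(\nu-1)]. \tag{3}
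$$

Let $E(P)$ be the lowest energy when the other channels share the remaining particles as evenly as possible. A trial state built from the Bose ground state gives (see App. C)

$$
\frac{E(P)-E_B}{N}\le C\left(P^{5/3}+\nu^{-2/3}\right)\qquad\text{for } N\ge C\nu. \tag{4}
$$

To prove Eq. (2), we show that the excess energy controls the exchange of neighboring particles. We then propagate this control to the length at which the Pauli principle acts. The second step adapts the local exclusion method [18,19], the path comparison of transpositions [20] and the Birman–Solomyak subdivision [21]. The first step uses entropy inequalities of Donsker–Varadhan type [22] and Agmon's exponential weights [23].

## III. Exchange network

Let $\Psi(X)\in(\mathbb C^\nu)^{\otimes N}$ be a normalized antisymmetric state, with $X=(\mathbf r_1,\dots,\mathbf r_N)$. We write $\Psi=\phi u$, where $\phi=\|\Psi\|$ is the norm in spin space. An overline denotes the average over $X$ with weight $\phi^2$.

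Let $U_{ij}$ swap the spins of particles $i$ and $j$. Exchanging their positions turns $u$ into $-U_{ij}u$, so

$$
d_{ij}=\|(1+U_{ij})u\|\le2,\qquad d_{ii}=0, \tag{5}
$$

measures how far the wave function is from being bosonic in that pair. The operators $-U_{ij}$ generate a unitary representation of the permutation group, and $(ik)=(ij)(jk)(ij)$. Hence $d_{ik}\le2d_{ij}+d_{jk}$ and, along any chain of particles,

$$
d_{i_0i_m}\le2\sum_{k=0}^{m-1}d_{i_ki_{k+1}}. \tag{6}
$$

We divide the box into unit cells centered at the lattice sites $z$. We call $p(z)$ the particle closest to $z$ in the maximum norm. Suppose that

$$
\langle H\rangle-E_B\le\delta\,\Omega,\qquad 0<\delta\le\delta_0,\qquad L\ge\delta^{-1/5}, \tag{7}
$$

where $\delta_0$ is a small constant. In Apps. A and B we construct, for each $X$, resistances $1\le w(z)\le\delta^{-1/7}$, local energies $D(z)\ge0$ and a set of defective cells. They have three properties.

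*i*) If $i$ lies in the cell $z$, or if $i=p(z')$ for a neighboring site $z'$, then $d_{i\,p(z)}^2\le w(z)D(z)$.

*ii*) A cell that is not defective contains at most $w(z)$ particles.

*iii*) With $N_{\rm def}$ the number of particles in defective cells,

$$
\sum_z\overline{D(z)}\le C\delta\Omega,\qquad\sum_z\overline{w(z)^6}\le C\Omega,\qquad\overline{N_{\rm def}}\le C\delta^{3/5}\Omega. \tag{8}
$$

We now derive Eq. (2) from these properties. Fix $X$ and a cube $Q$ of $s^3$ sites. Let $S_Q$ be the set of particles in its nondefective cells, and let $\|\cdot\|_q$ denote the $\ell^q$ norm on $Q$.

Put $\sigma=\sqrt{wD}$ and give each edge $zz'$ the length $\sigma(z)+\sigma(z')$. Let $\tau(z,z')$ be the shortest-path distance inside $Q$. If every pair of sites is joined by changing one coordinate at a time, each edge is used by at most $Cs^4$ of the $s^6$ pairs. There is therefore a site $z_0$ for which the mean of $\tau(\cdot,z_0)$ is at most

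$$
Cs^{-2}\|\sigma\|_1\le Cs^{-1}\|\sigma\|_{3/2}.
$$

The Sobolev–Poincaré inequality on a cube bounds the $\ell^3$ norm of a function minus its mean by the $\ell^{3/2}$ norm of its gradient, with a constant independent of $s$. Across an edge, $\tau(\cdot,z_0)$ changes by at most the length of the edge. We conclude that $\|\tau(\cdot,z_0)\|_3\le C\|\sigma\|_{3/2}$.

Set $p=p(z_0)$. By Eq. (6) and property *i*), a particle $i$ in the cell $z$ has $d_{ip}\le2\sigma(z)+2\tau(z,z_0)$. Property *ii*), Hölder's inequality and $\|\sigma\|_3\le\|\sigma\|_{3/2}$ then give

$$
\sum_{i\in S_Q}d_{ip}^2\le C\|w\|_3\|\sigma\|_{3/2}^2\le C\Big(\sum_{z\in Q}w^3\Big)^{2/3}\sum_{z\in Q}D. \tag{9}
$$

The Pauli principle bounds the same sum from below. Let $S'=S_Q\cup\{p\}$. The operator $\sum_{i\in S'\setminus\{p\}}U_{ip}$ is a Jucys–Murphy element. On an irreducible representation, its eigenvalues are contents (column minus row) of boxes of the Young diagram [24]. If $k$ channels are present in $S'$, only diagrams with at most $k$ rows occur, so the operator is at least $1-k$. Thus

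$$
\sum_{i\in S'\setminus\{p\}}(1+U_{ip})\ge|S'|-k\ge\sum_\lambda\big(N_\lambda(S_Q)-1\big)_+,
$$

where $N_\lambda(S_Q)$ counts the particles of $S_Q$ in channel $\lambda$. Since $d_{ip}^2=2\langle u,(1+U_{ip})u\rangle$, Eq. (9) gives, for the $J$ chosen channels,

$$
\sum_{\lambda=1}^J\langle u,N_\lambda(S_Q)u\rangle\le J+C\Big(\sum_{z\in Q}w^3\Big)^{2/3}\sum_{z\in Q}D. \tag{10}
$$

It remains to choose the cubes. Let $\ell$ be the smallest power of two not below $(J/\delta)^{1/5}$, and assume $L\ge\ell$. We start with cubes of side $\ell$ and repeatedly split into eight any cube with $\sum_Qw^3>\ell^3$. The process ends because $w\le\ell$.

By the Cauchy–Schwarz inequality, a cube of side $s$ that is split has $\sum_Qw^6>\ell^6/s^3$. There are therefore at most $s^3\ell^{-6}\sum_zw^6$ such cubes. Summing over $s=\ell,\ell/2,\dots$ and using $w\ge1$, the final partition has at most $C\ell^{-3}\sum_zw^6$ members.

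We sum Eq. (10) over this partition, average over $X$ and use Eq. (8):

$$
f\le C\left(J\ell^{-3}+\ell^2\delta+\delta^{3/5}\right)\le C_0\,J^{2/5}\delta^{3/5}. \tag{11}
$$

Now take $\delta=c_0f^{5/3}J^{-2/3}$, with $c_0\le\delta_0$ and $C_0c_0^{3/5}<1$. The conditions on $L$ follow from $fN\ge CJ$, but Eq. (11) is false for this $\delta$. The energy assumption in Eq. (7) must therefore fail. This proves Eq. (2).

## IV. Results

We first obtain the energy as a function of the polarization. We apply Eq. (2) with $J=1$ and with $J=\nu$, and combine it with Eq. (4). For $N\ge C\nu$,

$$
\boxed{\;c\left(P^{5/3}+\nu^{-2/3}\right)\le\frac{E(P)-E_B}{N}\le C\left(P^{5/3}+\nu^{-2/3}\right).\;} \tag{12}
$$

In particular, both exponents in Eq. (2) are optimal. They are those of an ideal Fermi gas, however strong the interaction, and whether the Bose ground state is a fluid or a crystal.

The truncated series behaves differently. At fixed density $k_F=(6\pi^2n/\nu)^{1/3}$, so the second-order energy of the unpolarized gas scales as $\nu^{-1/3}$ [5] and the third-order energy as $\nu^{1/3}$ [8]. In addition, the $\nu\to\infty$ limit of the second-order energy contains a term proportional to $P^{4/3}$ [5]. Equation (12) shows that none of these behaviors is present in the exact energy. This does not affect the series as an expansion at fixed $\nu$, but shows that it is not uniform in $\nu$.

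We turn to the ground state, with no restriction on the occupations. By Eq. (4), its energy is at most $E_B+CN\nu^{-2/3}$. Equation (2) then bounds the fraction of particles in any $J$ channels. For $N\ge C\nu$, every ground state satisfies

$$
\boxed{\;f\le C\,(J/\nu)^{2/5},\qquad P\le C\,\nu^{-2/5}.\;} \tag{13}
$$

If the side condition of Eq. (2) fails, then $f<CJ/N\le J/\nu$ and the bound holds anyway. Equation (13) is valid in any spin basis, so it covers every pattern of symmetry breaking. For instance, at least $c\nu$ channels are needed to hold half of the particles. It also holds for all states within $N\nu^{-2/3}$ of the ground-state energy.

The same bounds give the response to a field. We add a term $-hN_1$ to $H$, with $0<h\le1$, and take the thermodynamic limit. Using Eq. (4) with $P$ a small multiple of $h^{3/2}$, the ground-state fraction $f$ in channel 1 obeys

$$
cf^{5/3}-hf\le C\nu^{-2/3}-c\,h^{5/2}.
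$$

For $h\ge C\nu^{-4/15}$ the last term dominates the right-hand side. Hence $ch^{3/2}\le f\le Ch^{3/2}$ in this range.

Finally, we consider the critical density. Fix $P_0>0$. Let $n^*(\nu)$ be the infimum of the densities at which ground states reach polarization $P_0$ in the thermodynamic limit, with $n^*=\infty$ if there is none. For large $\nu$, Eq. (13) excludes any given interval $[n_1,n_2]$.

Low densities are excluded directly. A channel holding a fraction $f$ of the particles has kinetic energy at least $cNn^{2/3}f^{5/3}$. The evenly occupied plane-wave determinant has energy at most $CN(n/\nu)^{2/3}+\frac12Nn\int v$. Ground states therefore obey

$$
f^{5/3}\le C\Big(\nu^{-2/3}+n^{1/3}\!\int v\Big),
$$

with a purely numerical constant. This gives $P<P_0$ for all $n\le n_1$, if $n_1$ is small and $\nu$ is large. We conclude that

$$
\boxed{\;n^*(\nu)\to\infty\quad\text{as }\nu\to\infty,\quad\text{for every }P_0>0.\;} \tag{14}
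$$

In contrast, the Stoner and second-order formulas of Ref. [5] both give $x^*\simeq(9\pi/10)\nu^{-1/3}$ at large $\nu$. They thus predict full polarization above

$$
n^*a_0^3=\frac{\nu\,x^{*3}}{6\pi^2}\longrightarrow\frac{243\pi}{2000}\simeq0.38.
$$

Equation (14) rules out this limit for every potential in our class. The exact critical gas parameter, if finite, satisfies $\nu^{1/3}x^*\to\infty$.

## V. Conclusions

We have shown that concentrating fermions in a few spin channels costs an extensive energy above the interacting Bose ground state, at every density. The cost has the same dependence on polarization and degeneracy as in an ideal gas, up to constant factors. At fixed density and interaction, a large spin degeneracy therefore suppresses itinerant ferromagnetism. This answers the question of Ref. [14] in that limit.

The results have three limitations. First, the constants are not evaluated, so we make no quantitative statement for Yb ($\nu=6$) or Sr ($\nu=10$). Second, Eq. (13) does not exclude a weak polarization, of order $\nu^{-2/5}$ or less. Third, the proof needs a bounded, spin-independent repulsion. It does not cover hard cores, the metastable upper branch, or finite-range models in which equal spins do not interact.

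## Appendix A: Voids and clusters

We begin with three elementary tools. Let $E_B(M)$ be the Bose energy of $M$ particles in the same box. Then

$$
E_B(N-k)\ge E_B-k\mu_+,\qquad E_B(N+k)\ge E_B+k\mu_-, \tag{A1}
$$

with $\mu_+=n\int v$ and $\mu_-=E_B/N$. The first inequality follows by adding particles in the constant orbital.

For the second, we drop one particle from the symmetric ground state of $M+1$ particles. The kinetic energy is multiplied by $M/(M+1)$ and the potential energy by $(M-1)/(M+1)$. Hence $E_B(M)/M$ is nondecreasing.

Moreover, $\mu_-\ge c$. To see this, divide the box into Neumann cubes of fixed side $b$, with $nb^3\ge2$. A cube with $M$ particles has energy at least $e_2(M-1)/2$, where $e_2>0$ is the two-particle energy. Summing gives $E_B\ge e_2N/4$.

The second tool is that $M$ particles in a cube of side $s\ge1$ have mutual interaction energy at least

$$
cM^2/s^3-CM. \tag{A2}
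$$

This follows by dividing the cube into small cells, within which $v\ge v_0$, and using the Cauchy–Schwarz inequality.

The third is the IMS localization formula. Put $\mathcal E(\xi)=\langle\xi,(H-E_B)\xi\rangle\ge0$. If $\pi_a(X)$ are probabilities with Lipschitz square roots, then

$$
\sum_a\mathcal E(\sqrt{\pi_a}\,\xi)=\mathcal E(\xi)+\int|\xi|^2\sum_a|\nabla\sqrt{\pi_a}|^2. \tag{A3}
$$

The last term is additive over independent random choices. If sites are marked independently with probabilities $\sin^2\alpha_z(X)$, then $\sum_a|\nabla\sqrt{\pi_a}|^2=\sum_z|\nabla\alpha_z|^2$. Note also that $|\nabla\phi|\le\|\nabla\Psi\|$, so Eq. (7) implies $\mathcal E(\phi)\le\delta\Omega$.

### 1. Voids

Let $K(z,R)=z+[-R,R]^3$. We show that, for integers $1\le R\le L/4$,

$$
\sum_z\overline{\mathbf 1\{K(z,R)\text{ is empty}\}}\le C\Omega\left(R^3\delta+e^{-cR^{5/2}}\right). \tag{A4}
$$

It suffices to treat large $R$. We split the sites into at most $CR^3$ classes, such that the cubes $K(z,R)$ within a class are disjoint, and we work in one class.

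Let $\chi_z(\mathbf r)=\prod_{a=1}^3\cos^2[\pi(r_a-z_a)/2R]$ on $K(z,R)$ and zero outside. The smoothed particle number $Z_z=\sum_j\chi_z(\mathbf r_j)$ obeys $|\nabla Z_z|^2\le CZ_z/R^2$.

Choose a normalized orbital in $K(z,R/2)$ with kinetic energy at most $C/R^2$ and density at most $C/R^3$. We add one particle in this orbital for each $z$ in a set $\mathcal M$. The added particles do not interact with each other, so Eq. (A1) gives

$$
H-E_B\ge\sum_{z\in\mathcal M}\left(\mu_--CR^{-2}-CR^{-3}Z_z\right).
$$

Each term is at least $\mu_-/2$ where $Z_z\le Z_*=\varepsilon R^3$, with $\varepsilon$ a small constant.

We now choose $\mathcal M$ by marking sites with $\alpha_z=(e^{-\kappa Z_z}-e^{-\kappa Z_*})_+$. Then

$$
|\nabla\alpha_z|^2\le C_1\kappa^2R\left(\alpha_z^2+e^{-2\kappa Z_*}\right).
$$

Since $\sin^2\alpha\ge\alpha^2/2$ on $[0,1]$, Eq. (A3) with $\xi=\phi$ yields

$$
\frac{\mu_-}{4}\sum_z\overline{\alpha_z^2}\le\delta\Omega+C_1\kappa^2R\sum_z\left(\overline{\alpha_z^2}+e^{-2\kappa Z_*}\right).
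$$

We fix $\kappa$ by $C_1\kappa^2R=\mu_-/8$ and absorb the $\alpha_z^2$ term on the left. Then $\kappa Z_*\ge cR^{5/2}$, and an empty cube has $\alpha_z\ge1/2$. Summing over the classes proves Eq. (A4).

### 2. Clusters

Let $b_z(\mathbf r)=e^{-|\mathbf r-z|}$, with the periodic distance, and let $B_z=\sum_jb_z(\mathbf r_j)$. For every $q>0$ and $k\ge0$ we prove the operator inequality

$$
\sum_z(B_z-k)_+\le H-E_B+C_q\Omega\,e^{-qk}. \tag{A5}
$$

Put $V_j=\sum_{i\ne j}v(\mathbf r_i-\mathbf r_j)$. By Eq. (A1), $H-E_B\ge\sum_{j\in S}(V_j/2-\mu_+)$ for any set $S$ of particles.

Given a set $\mathcal M$ of sites, we put each particle in $S$ independently with probability $\vartheta(\mathbf r_j)$, where $\vartheta=\varepsilon\sum_{z\in\mathcal M}b_z$. The constant $\varepsilon$ is chosen so that $\vartheta\le1/2$. Since $|\nabla\vartheta|\le\vartheta$, the localization error per particle is $|\nabla\vartheta|^2/[4\vartheta(1-\vartheta)]\le\vartheta$. Hence

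$$
H-E_B\ge\sum_j\vartheta(\mathbf r_j)\left(\tfrac12V_j-\mu_+-1\right)\ge\sum_{z\in\mathcal M}\left(cB_z^2-CB_z\right).
$$

The last step uses the small cells of Eq. (A2) and the Cauchy–Schwarz inequality with the summable weights $b_z$.

We now mark sites with $\alpha_z=\min\{1,e^{q(B_z-k)/2}\}$. As $|\nabla B_z|^2\le B_z$, we have $|\nabla\alpha_z|^2\le q^2\alpha_z^2B_z$. Equation (A3) gives

$$
H-E_B\ge\sum_z\alpha_z^2\left[cB_z^2-(C+q^2)B_z\right].
$$

The bracket exceeds $B_z$ when $B_z\ge B_*(q)$. For smaller $B_z$, the whole term is at least $-C_qe^{-qk}$. This proves Eq. (A5) for $k\ge B_*$, and enlarging $C_q$ covers smaller $k$.

## Appendix B: Construction of the exchange network

### 1. An auxiliary wave function

We compare $\Psi$ with the imaginary-time evolution of its own modulus,

$$
g_s=e^{-s(H-E_B)}g_0,\qquad g_0=\phi+\eta.
$$

Here $\eta>0$ is so small that $\|g_0\|_{L^2}\le e^{\delta\Omega}$. Because $V$ is bounded, $g_s$ is strictly positive and $C^1$, with bounded Laplacian, for $s>0$. It is also symmetric. Integration by parts gives

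$$
\langle H\rangle-E_B=\mathcal D_s-\frac{d}{ds}\overline{\ln g_s},\qquad\mathcal D_s=\int g_s^2\,\|\nabla(\Psi/g_s)\|^2.
$$

We integrate in $s$. At the lower limit we use Fatou's lemma, which applies because $g_s\ge\eta e^{-s\|V\|_\infty}$. The result is

$$
\overline{\ln(g_t/\phi)}\ge\int_0^t\mathcal D_s\,ds-t\delta\Omega. \tag{B1}
$$

For any operator $T$ with positive kernel, Jensen's inequality gives

$$
\overline{\ln(Tg_0/\phi)}\le\ln\langle\phi,Tg_0\rangle\le\ln\|T\|+\delta\Omega. \tag{B2}
$$

With $T=e^{-2(H-E_B)}$ we obtain $\int_0^2\mathcal D_s\,ds\le3\delta\Omega$. We fix $t\in[1,2]$ such that $\mathcal D_t\le3\delta\Omega$, and write $g=g_t$ and $F=\Psi/g$.

Let $\mathbb W_X$ be the expectation over Brownian paths $X_s$ with generator $\sum_i\nabla_i^2$, starting at $X$. For a bounded path functional $A$, define

$$
(T_A\xi)(X)=\mathbb W_X\Big[e^{A-\int_0^t(V(X_s)-E_B)ds}\,\xi(X_t)\Big].
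$$

By the Feynman–Kac formula [25], $g=T_0g_0$. The weight $e^{-\int_0^t(V-E_B)ds}g_0(X_t)/g(X)$ therefore defines a probability $\mathbb P_X$ on paths, with expectation $\mathbb E_X$. Since $\mathbb E_XA\le\ln(T_Ag_0/g)$, Eqs. (B1) and (B2) imply

$$
\overline{\mathbb E_XA}\le\ln\|T_A\|+3\delta\Omega. \tag{B3}
$$

We use this inequality twice. First, take $A=\int_0^1\sum_z(B_z(X_s)-k)_+ds$. Equation (A5) gives $\ln\|T_A\|\le C_q\Omega e^{-qk}$.

Second, call a particle *fast* if its displacement exceeds $a$ at some time $s\le1$, and let $A$ count the fast particles. We expand

$$
e^A=\sum_S(e-1)^{|S|}\,\mathbf 1\{\text{all particles of }S\text{ are fast}\}.
$$

Dropping the interactions that involve $S$ increases the kernel and factorizes it. Each particle of $S$ contributes a convolution operator of norm at most $Ce^{-ca^2}$, the probability that a free path is fast. The other particles contribute an operator of norm at most $e^{2\mu_+|S|}$, by Eq. (A1). Summing over $S$ gives $\ln\|T_A\|\le CNe^{-ca^2}$.

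### 2. Good sites

For integers $1\le k\le L/20$, put $R_k=\lceil k^{9/20}\rceil$, $a_k=k^{11/20}$ and $K=K(z,R_k+2)$. We call a path $k$-*regular* at $z$ if three conditions hold.

(a) The cube $K(z,R_k)$ is not empty at time zero.

(b) No particle starting in $K$ is fast, with threshold $a_k$.

(c) The local density is moderate:

$$
\sum_{y\in K(z,4k)}\Big[(B_y(X_0)-k)_++\int_0^1(B_y(X_s)-k)_+ds\Big]\le1.
$$

The site $z$ is $k$-*good* for $X$ if these paths have $\mathbb P_X$-probability at least $1/2$. We combine Markov's inequality with Eqs. (A4) and (A5) and the two applications of Eq. (B3). Since $R_k^{5/2}\ge k^{9/8}$ and $a_k^2=k^{11/10}$ grow faster than $k$, we find, for every $q$,

$$
\sum_z\overline{\mathbf 1\{z\text{ is not }k\text{-good}\}}\le\Omega\left(Ck^3\delta+C_qe^{-qk}\right). \tag{B4}
$$

Suppose that $z$ is $k$-good. Condition (c) shows that $K$ contains at most $Ck^4$ particles. Let $X+Y$ be obtained by moving two of them to arbitrary points of $K$. We shift the paths by $Y_s=(1-s)Y$ for $s\le1$. The Cameron–Martin formula gives

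$$
\frac{g(X+Y)}{g(X)}=\mathbb E_X\exp\Big\{\frac{Y\cdot(X_1-X_0)}2-\frac{|Y|^2}4-\int_0^1[V(X_s+Y_s)-V(X_s)]ds\Big\}.
$$

On regular paths, the first two terms are bounded in size by $C(R_ka_k+R_k^2)\le Ck$. The two shifted particles remain in $K(z,4k)$. The increase in $V$ is therefore at most $C+C\max_yB_y(X_s)$, with $y\in K(z,4k)$, and by (c) its integral is at most $Ck$. Keeping only regular paths, we get

$$
g(X+Y)\ge e^{-Ck}g(X). \tag{B5}
$$

### 3. Exchange of two particles

Since $g$ is symmetric, $\phi^2d_{ij}^2=g^2\|F(X)-F(X^{ij})\|^2$, where $X^{ij}$ has $\mathbf r_i$ and $\mathbf r_j$ interchanged. We fix all other coordinates and let $\gamma$ be the minimum of $g^2$ over $(\mathbf r_i,\mathbf r_j)\in K\times K$.

Wherever $z$ is $k$-good, Eq. (B5) gives $g^2\le e^{Ck}\gamma$. The functions $F(X)$ and $F(X^{ij})$ have the same mean over $K\times K$. The Poincaré inequality on this cube, followed by $\gamma\le g^2$, yields

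$$
\int_{K\times K}\mathbf 1\{z\ k\text{-good}\}\,\phi^2d_{ij}^2\le e^{Ck}\int_{K\times K}g^2\left(\|\nabla_iF\|^2+\|\nabla_jF\|^2\right).
$$

The number of particles in $K$ is constant in these integrals, and the left side vanishes unless it is at most $Ck^4$. When we sum over pairs and sites, each gradient is therefore counted at most $Ck^7$ times. Defining

$$
G_k(z)=\mathbf 1\{z\ k\text{-good}\}\sum_{i,j\in K}d_{ij}^2,
$$

and using $\mathcal D_t\le3\delta\Omega$, we obtain

$$
\sum_z\overline{G_k(z)}\le e^{(\beta-1)k}\,\delta\Omega. \tag{B6}
$$

The constant $\beta\ge1$ does not depend on $q$ or $\delta$. By (c), the cell of a $k$-good site contains at most $Ck$ particles. We enlarge $\beta$ so that this number is at most $e^{\beta k}$.

### 4. Resistances and local energies

We now fix $q=7\beta$ and $m=\lfloor\ln(1/\delta)/(7\beta)\rfloor$. For small $\delta_0$, Eq. (7) ensures $2\le m\le L/20$. Moreover, $e^{\beta m}\le\delta^{-1/7}$ and $e^{-qm}\le C\delta$.

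If $z$ is $k$-good for some $k\le m$, we take the smallest such $k$ and set

$$
w(z)=e^{\beta k},\qquad D(z)=e^{-\beta k}G_k(z).
$$

Otherwise the cell is defective, and we set $w(z)=e^{\beta m}$ and $D(z)=4e^{-\beta m}$.

At a $k$-good site, condition (a) places all the particles named in property *i*) inside $K$, so that property holds. At a defective site it holds because $d_{ij}\le2$. Property *ii*) follows from the choice of $\beta$.

For property *iii*), Eq. (B4) bounds the mean number of defective cells by $Cm^3\delta\Omega$. Equations (B4) and (B6) then give

$$
\sum_z\overline D\le\delta\Omega\Big(\sum_{k\ge1}e^{-k}+Cm^3e^{-\beta m}\Big)\le C\delta\Omega,
$$

$$
\sum_z\overline{w^6}\le\Omega e^{6\beta}+C\Omega\sum_{k=1}^{m-1}e^{6\beta(k+1)}\left(k^3\delta+e^{-7\beta k}\right)\le C\Omega.
$$

Finally, any cell contains at most $C[m+(B_z-m)_+]$ particles. Equation (A5) thus gives $\overline{N_{\rm def}}\le Cm^4\delta\Omega\le C\delta^{3/5}\Omega$. This completes the proof of Eq. (8).

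## Appendix C: Trial state for the polarized gas

Let $f=N_+/N\le P+1/\nu$. It is enough to find a state with at least $N_+$ particles in channel 1 and energy at most $E_B+CN(f^{5/3}+\nu^{-2/3})$. Indeed, if $N_\lambda>N_{\lambda'}$, the SU(2) generator that transfers a particle from $\lambda$ to $\lambda'$ is injective on that sector and commutes with $H$. Such transfers lead to the occupations defining $E(P)$ without raising the lowest energy.

We can place $M\le N$ of the particles in an unused channel, as a determinant of the lowest plane waves, at a cost of at most $\bar\mu M$. Here $\bar\mu=C(n^{2/3}+n\int v)$. Taking $M=N$ proves the bound unless $f$ is small and $\nu$ is large, which we now assume.

We apply Eq. (A3) to the Bose ground state with two independent random choices. The first selects the particles of channel 1. We tile the box with cubes $Q$ of dyadic side $\ell_1\ge1$. Let $\chi_Q$ be the product of three sine half-waves vanishing on the boundary of $Q$, extended by zero, and put $Z_Q=\sum_j\chi_Q(\mathbf r_j)^2$.

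In each cube we select at most one particle, choosing $j$ with probability

$$
\frac{\chi_Q(\mathbf r_j)^2}{\ell_1^3+Z_Q}.
$$

The square roots of the probabilities form the normalization of the vector $(\ell_1^{3/2},\chi_Q(\mathbf r_1),\dots,\chi_Q(\mathbf r_N))$. The total localization error is therefore at most $CN\ell_1^{-5}$.

In the Bose ground state, translation invariance gives $\langle Z_Q\rangle=n\ell_1^3/8$. Equation (A2) and $\langle V\rangle\le CN$ give $\langle Z_Q^2\rangle\le C\ell_1^6$. Hence

$$
\Big\langle\frac{Z_Q}{\ell_1^3+Z_Q}\Big\rangle\ge\frac{\langle Z_Q\rangle^2}{\langle Z_Q(\ell_1^3+Z_Q)\rangle}\ge2c_1
$$

for a constant $c_1>0$. At most $\Omega/\ell_1^3$ particles are selected, so with probability at least $c_1$ their number is at least $c_1\Omega/\ell_1^3$. We take the largest $\ell_1$ for which this is at least $N_+$. Then $\ell_1^{-5}\le Cf^{5/3}$.

The second choice assigns each particle to a site $y$ of a lattice with dyadic spacing $\ell_2$. The probability is $\prod_a\cos^2[\pi(r_a-y_a)/2\ell_2]$ on $K(y,\ell_2)$ and zero outside. The localization error is $3\pi^2N/(4\ell_2^2)$.

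Every term on the left of Eq. (A3) is nonnegative. Some outcome therefore has at least $N_+$ selected particles and a normalized wave function $\xi$ with

$$
\mathcal E(\xi)\le CN\left(f^{5/3}+\ell_2^{-2}\right). \tag{C1}
$$

We now assign spins. The selected particles go in channel 1, and channel $\nu$ is kept in reserve. From the other channels we form eight groups of $\nu'=\lfloor(\nu-2)/8\rfloor$, one for each parity class of $y/\ell_2$. Cubes $K(y,\ell_2)$ of equal parity do not overlap.

Let $M_y$ be the number of unselected particles assigned to $y$. If $M_y\le\nu'$, they receive distinct channels from the corresponding group. If $M_y>\nu'$, we remove them. By Eq. (A2), this lowers the energy by at least $\bar\mu M_y$, provided $\ell_2^3\le c\nu'$. We take the largest such $\ell_2$, so that $\ell_2^{-2}\le C\nu^{-2/3}$. The condition $N\ge C\nu$ ensures $L\ge2\ell_2$.

We freeze the removed coordinates at a point where the energy of the remaining particles does not exceed its average. Any two remaining particles in the same channel are confined to disjoint regions. Antisymmetrization thus produces terms with orthogonal spins or disjoint supports, and leaves the energy unchanged.

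Finally, we restore the removed particles as plane waves in channel $\nu$. This costs no more than their removal gained. Equation (C1) then gives Eq. (4).
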